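\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\overline{\theta}}

\title{Bayesian Polarization, One Threshold at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Public evidence can drive two Bayesian agents apart on every issue at once. For two issues, \citet{danenberg2025} shows that three geometric conditions on the identified set determine whether this can happen in the long run. We give a short proof of his theorem. At each threshold on either issue, we select an extreme state on each side. The geometric conditions force the selected states to be ordered, and averaging over thresholds gives a formula for polarizing priors. This replaces the antichain order, the induction on the state space, and the case analysis of the original proof.
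\end{abstract}

\section{Introduction}

Two people who read the same evidence may end up disagreeing more than they did before. With a single issue and finitely many states, Bayes' rule excludes a strong form of this phenomenon: beliefs that are ranked by first-order stochastic dominance cannot both move outward in that order \citep{baliga2013}. With several issues, \citet{danenberg2025} finds that they can do so on every marginal, even after infinitely many observations.

His main theorem says which evidence has this effect when there are two issues. In the long run, the agents learn only that the state belongs to an \emph{identified set} $\Gamma$. There are priors that $\Gamma$ polarizes, starting from disagreement at every threshold, exactly when $\Gamma$ and its complement are \emph{spanning} and $\Gamma$ is \emph{balanced} and \emph{non-compensatory}. The hard direction is sufficiency, where priors have to be produced from the geometry alone. The original argument introduces a dominance relation on antichains, builds distributions on antichains by induction on the size of the state space, verifies the relation for three pairs of antichains, and combines the resulting distributions in four cases.

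We prove the same theorem by writing the priors down. The task is to place a ``low'' distribution on a set $A$ and a ``high'' distribution on a set $B$, where each of $A$ and $B$ is $\Gamma$ or its complement. Fix a threshold on one issue. Among the states of $A$ below the threshold, take one that is lowest on the \emph{other} issue. Among the states of $B$ above the threshold, take one that is highest on the other issue. The hypotheses of the theorem imply that the first state lies weakly below the second on both issues. The pair therefore gives the desired inequality strictly at its own threshold and weakly at all the others. An average over thresholds gives all the strict inequalities together.

\begin{example}\label{ex:grid}
Let each issue take the values $1,2,3$, and let $\Gamma=\{(1,1),(1,2),(2,3),(3,1)\}$, a set that Danenberg uses to illustrate non-compensation. For an agent to move up on learning $\Gamma$, her prior must be higher conditional on $\Gamma$ than conditional on $\Gamma^c$. Figure \ref{fig:example} applies the selection rule with $A=\Gamma^c$ and $B=\Gamma$.

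\begin{figure}[htbp]
\centering
\begin{minipage}{0.36\textwidth}
\centering
\begin{tikzpicture}[scale=0.9]
\draw[->] (0.3,0.3) -- (3.6,0.3) node[right] {$\theta_1$};
\draw[->] (0.3,0.3) -- (0.3,3.6) node[above] {$\theta_2$};
\foreach \i in {1,2,3}{\node[below] at (\i,0.3) {\i}; \node[left] at (0.3,\i) {\i};}
\foreach \x/\y in {1/1,1/2,2/3,3/1}{\fill (\x,\y) circle (4pt);}
\foreach \x/\y in {1/3,2/1,2/2,3/2,3/3}{\draw (\x,\y) circle (4pt);}
\end{tikzpicture}
\end{minipage}
\begin{minipage}{0.6\textwidth}
\centering
\begin{tabular}{@{}ccc@{}}
\toprule
Threshold & Low state in $\Gamma^c$ & High state in $\Gamma$\\
\midrule
$\theta_1\le 1$ & $(1,3)$ & $(2,3)$\\
$\theta_1\le 2$ & $(2,1)$ & $(3,1)$\\
$\theta_2\le 1$ & $(2,1)$ & $(2,3)$\\
$\theta_2\le 2$ & $(2,1)$ & $(2,3)$\\
\bottomrule
\end{tabular}
\end{minipage}
\caption{The set $\Gamma$ (filled points) and the selected states in Example \ref{ex:grid}.}
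\label{fig:example}
\end{figure}

In each row the two states are ordered and lie on opposite sides of the threshold. Draw a row uniformly at random. The low state satisfies the four threshold inequalities with probabilities $(\frac14,1,\frac34,\frac34)$, and the high state with probabilities $(0,\frac34,\frac14,\frac14)$. So the second distribution is strictly higher at every threshold. For the agent who is to move down, the same rule selects $(1,1)\in\Gamma$ and $(3,3)\in\Gamma^c$ throughout.
\end{example}

The distribution that we place on a set depends only on that set, and not on the set it is compared with. The three comparisons that polarization requires are thus automatically compatible, which is why no case analysis is needed. The complete proof, in Appendix \ref{app:proofs}, has one lemma and uses no outside results.

\section{Related Literature}

Polarization as outward movement in stochastic dominance was defined by \citet{dixit2007}, and \citet{baliga2013} proved it impossible for Bayesians on a finite one-dimensional state space. \citet{andreoni2012}, \citet{jern2014}, and \citet{benoit2019} show that uncertainty about a second variable allows beliefs about the first to move apart. \citet{acemoglu2016} study long-run disagreement when the signal distribution is itself uncertain.

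The closest work is \citet{danenberg2025}. The theorem we prove is his Theorem 2, and his is the only earlier proof we know. We keep several of his ideas, and prove everything that we use. They are the reduction of polarization to three comparisons between distributions, the association of these comparisons with balance and non-compensation, and the two-layer mixture that gives the priors full support. Our necessity argument is his, in condensed form. Our contribution is the selection and averaging of states in Lemma \ref{lem:main}, which replaces his Lemmas 8 and 9 and the four cases of his Step 2.

Comparing two distributions by exhibiting ordered random variables with those laws is the classical method of monotone coupling \citep{strassen1965,kamae1977}. We construct the coupling by hand, so Strassen's existence theorem is not needed.

\section{Preliminaries}

\subsection{Thresholds and Coordinatewise Dominance}

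The state space is a product of two finite subsets of $\mathbb{R}$, each with at least two elements. Only the order on each factor matters, so we take
\[
\Theta=\{1,\dots,m\}\times\{1,\dots,n\},\qquad m,n\ge2,
\]
with extreme states $\lo=(1,1)$ and $\hi=(m,n)$. We write $\theta\le\theta'$ for weak inequality in both coordinates and $\theta\ll\theta'$ for strict inequality in both.

A \emph{threshold event} is a set $T=\{\theta\in\Theta:\theta_k\le t\}$, where $k\in\{1,2\}$ and $t\in\{1,\dots,\hi_k-1\}$. Let $\mathcal{T}$ be the collection of these events, and let $N=|\mathcal{T}|=m+n-2$. For distributions $\mu,\nu$ on $\Theta$, write $\mu\preceq_{cw}\nu$ if
\[
\mu(T)\ge\nu(T)\qquad\text{for all }T\in\mathcal{T}.
\]
This is first-order stochastic dominance of both marginals. Write $\mu\prec_{cw}\nu$ if at least one of these inequalities is also strict, and $\mu\prec^*_{cw}\nu$ if all of them are.

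\subsection{Limit Polarization}

Agents $L$ and $H$ have full-support priors $P^L$ and $P^H$ on $\Theta$, and observe i.i.d.\ public signals with finitely many possible values. The identified set $\Gamma$ consists of the states that induce the same signal distribution as the true state. Almost surely, the beliefs of agent $i$ converge to the conditional distribution $Q^i:=P^i|_\Gamma$.\footnote{This standard fact \citep[cf.][]{doob1949} only motivates Definition \ref{def:polarize}. To check it, let $\ell(\cdot\,;\theta)$ be the signal distribution and $\hat\theta$ the true state. The likelihood ratio of $\theta$ against $\hat\theta$ after $s$ draws is $1$ if $\theta\in\Gamma$. Otherwise its square root has mean $\rho^s$, where $\rho=\sum_x\sqrt{\ell(x;\theta)\ell(x;\hat\theta)}<1$. These means are summable, so the ratio tends to $0$ almost surely.}

\begin{definition}\label{def:polarize}
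A nonempty set $\Gamma\subset\Theta$ \emph{can strongly coordinatewise polarize} if there are full-support priors such that
\begin{equation}\label{eq:polarize}
Q^L\prec_{cw}P^L\prec^*_{cw}P^H\prec_{cw}Q^H .
\end{equation}
\end{definition}

If $\Gamma$ and $\Gamma^c=\Theta\setminus\Gamma$ are both nonempty, put $R^i:=P^i|_{\Gamma^c}$. Then
\begin{equation}\label{eq:between}
P^i=P^i(\Gamma)\,Q^i+P^i(\Gamma^c)\,R^i,
\end{equation}
with both weights positive. Hence $P^i(T)$ lies between $Q^i(T)$ and $R^i(T)$, strictly so when they differ.

\section{Which Identified Sets Polarize}

\subsection{The Characterization}

Each state $z\ll\hi$ determines two disjoint, nonempty quadrants,
\[
\SW(z)=\{\theta\in\Theta:\theta\le z\},\qquad \NE(z)=\{\theta\in\Theta:\theta\gg z\}.
\]

\begin{definition}\label{def:conditions}
A set is \emph{spanning} if it attains the smallest and the largest value of each coordinate. Equivalently, it meets both $T$ and $T^c$ for every $T\in\mathcal{T}$. A set $\Gamma$ is
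\begin{itemize}
\item \emph{compensatory} if $\SW(z)\subset\Gamma^c$ and $\NE(z)\subset\Gamma^c$ for some $z\ll\hi$;
\item \emph{biased upward} if $\SW(z)\subset\Gamma^c$ and $\NE(z)\subset\Gamma$ for some $z\ll\hi$;
\item \emph{biased downward} if $\SW(z)\subset\Gamma$ and $\NE(z)\subset\Gamma^c$ for some $z\ll\hi$.\footnote{Danenberg states downward bias in terms of a state $w\gg\lo$ and the sets $\{\theta\ll w\}$ and $\{\theta\ge w\}$. These are $\SW(z)$ and $\NE(z)$ for $z=w-(1,1)$, so the definitions agree.}
\end{itemize}
It is \emph{balanced} if it is biased in neither direction.
\end{definition}

\begin{theorem}[\citealp{danenberg2025}]\label{thm:main}
A set $\Gamma\subset\Theta$ can strongly coordinatewise polarize if and only if
\textup{(i)} $\Gamma$ and $\Gamma^c$ are spanning,
\textup{(ii)} $\Gamma$ is balanced, and
\textup{(iii)} $\Gamma$ is not compensatory.
\end{theorem}

Conditions (ii) and (iii) exclude three instances of one configuration. Call an ordered pair of sets $(A,B)$ \emph{blocked} if there is a $z\ll\hi$ such that $A$ misses $\SW(z)$ and $B$ misses $\NE(z)$. The three items in Definition \ref{def:conditions} say, respectively, that the pairs
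\begin{equation}\label{eq:pairs}
(\Gamma,\Gamma),\qquad(\Gamma,\Gamma^c),\qquad(\Gamma^c,\Gamma)
\end{equation}
are blocked. So (ii) and (iii) hold exactly when none of these pairs is blocked.

\subsection{Polarizing Priors}

Let $S$ be a spanning set and let $T$ be a threshold event on one of the coordinates. Breaking ties arbitrarily, choose
\begin{align*}
a_T(S)&\in S\cap T &&\text{to minimize the other coordinate},\\
b_T(S)&\in S\setminus T &&\text{to maximize the other coordinate}.
\end{align*}
Spanning guarantees that both choices are possible. With $\delta_\theta$ denoting the point mass at $\theta$, define the \emph{low} and \emph{high} distributions of $S$ by
\[
\lambda_S=\frac1N\sum_{T\in\mathcal{T}}\delta_{a_T(S)},\qquad
\eta_S=\frac1N\sum_{T\in\mathcal{T}}\delta_{b_T(S)}.
\]

\begin{lemma}\label{lem:main}
Suppose that $A$ and $B$ are spanning and $(A,B)$ is not blocked. Then, for every $T\in\mathcal{T}$,
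\[
\textup{(a)}\quad a_T(A)\le b_T(B),\qquad\qquad
\textup{(b)}\quad \lambda_A(T)-\eta_B(T)\ge\frac1N .
\]
\end{lemma}

The margin in (b) leaves room to give the distributions full support. Set $\varepsilon=1/(2N+2)$, let $U_S$ be uniform on $S$, and put
\[
\tilde\lambda_S=(1-\varepsilon)\lambda_S+\varepsilon U_S,\qquad
\tilde\eta_S=(1-\varepsilon)\eta_S+\varepsilon U_S .
\]
Whenever (i)--(iii) hold, the following priors polarize:
\begin{equation}\label{eq:priors}
P^L=(1-\varepsilon)\,\tilde\lambda_\Gamma+\varepsilon\,\tilde\eta_{\Gamma^c},\qquad
P^H=(1-\varepsilon)\,\tilde\eta_\Gamma+\varepsilon\,\tilde\lambda_{\Gamma^c}.
\end{equation}
Each pair in \eqref{eq:pairs} supplies one inequality in \eqref{eq:polarize}. The first ranks the priors, the second moves $L$ down, and the third moves $H$ up.

\begin{remark}[Strictness]
The priors \eqref{eq:priors} satisfy $Q^L\prec^*_{cw}P^L\prec^*_{cw}P^H\prec^*_{cw}Q^H$. The necessity argument uses only $Q^L\preceq_{cw}P^L\prec^*_{cw}P^H\preceq_{cw}Q^H$ and $Q^L\ne P^L$. The theorem therefore holds whether strict updating is required at one threshold, on each marginal, or at every threshold.
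\end{remark}

\begin{remark}[More than two issues]
Threshold events are defined in the same way on a product of $d\ge2$ factors, and the proof has the following consequences there.

First, sufficiency uses two dimensions only to obtain states $a_T(S)\in S\cap T$ and $b_T(S)\in S\setminus T$ that satisfy (a) for the pairs in \eqref{eq:pairs}. If $\lo,\hi\in\Gamma$ and $\Gamma^c$ is spanning, we can take $a_T(\Gamma)=\lo$ and $b_T(\Gamma)=\hi$ and choose the states of $\Gamma^c$ freely. The case $\Gamma=\{\lo,\hi\}$ recovers Danenberg's Theorem 1, that limit coordinatewise polarization is possible for every $d\ge2$.

Second, the necessity argument is unchanged if the two quadrants are replaced by $T\cap T'$ and $(T\cup T')^c$, where $T$ and $T'$ are threshold events on distinct coordinates. Thus pairwise versions of (ii) and (iii) are necessary, as he conjectures in his Remark 2.

Third, these pairwise conditions and (i) are not sufficient. In $\{0,1\}^3$, let $\Gamma$ consist of the three unit vectors. Both $\Gamma$ and $\Gamma^c$ are spanning, and both meet every $T\cap T'$, so no pair is blocked. But every distribution $Q$ on $\Gamma$ has $\sum_{T}Q(T)=2$, which rules out $Q^L\prec_{cw}Q^H$.
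\end{remark}

\section{Conclusion}

Strong polarization asks for strict inequalities at all thresholds simultaneously. With two issues they can be arranged separately: one ordered pair of states secures one threshold without harming any other, and the only obstacles to finding such pairs are the ones named in Danenberg's theorem. With three or more issues, averaging still works whenever suitable pairs exist, but a characterization must go beyond pairwise quadrant conditions.

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Necessity.} Suppose that \eqref{eq:polarize} holds. Then $\Gamma\ne\Theta$, since $Q^L\ne P^L$. By \eqref{eq:polarize} and \eqref{eq:between}, every $T\in\mathcal{T}$ satisfies
\begin{equation}\label{eq:three}
Q^L(T)>Q^H(T),\qquad Q^L(T)\ge P^L(T)\ge R^L(T),\qquad R^H(T)\ge P^H(T)\ge Q^H(T).
\end{equation}
Full support gives $0<P^i(T)<1$. Hence $Q^L(T)$ and $R^H(T)$ are positive, while $Q^H(T)$ and $R^L(T)$ are less than one. So each of $\Gamma$ and $\Gamma^c$ meets both $T$ and $T^c$, which is (i).

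Now fix $z\ll\hi$, and for a distribution $\mu$ let
\[
g(\mu)=\mu(\theta_1\le z_1)+\mu(\theta_2\le z_2)-1=\mu(\SW(z))-\mu(\NE(z)).
\]
By \eqref{eq:three},
\[
g(Q^L)>g(Q^H),\qquad g(Q^L)\ge g(R^L),\qquad g(R^H)\ge g(Q^H).
\]
If $\Gamma$ is compensatory at $z$, then $g(Q^L)=0=g(Q^H)$. If it is biased upward at $z$, then $g(Q^L)<0<g(R^L)$, because the quadrants are nonempty and the priors have full support. Likewise, if it is biased downward at $z$, then $g(R^H)<0<g(Q^H)$. Each possibility contradicts the corresponding inequality, so (ii) and (iii) hold.

\medskip\noindent
\textbf{Sufficiency.} Assume (i)--(iii), so that Lemma \ref{lem:main} applies to each pair $(A,B)$ in \eqref{eq:pairs}. The priors \eqref{eq:priors} have full support, and their conditional distributions are
\[
Q^L=\tilde\lambda_\Gamma,\qquad R^L=\tilde\eta_{\Gamma^c},\qquad Q^H=\tilde\eta_\Gamma,\qquad R^H=\tilde\lambda_{\Gamma^c}.
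\]
Let $c=(1-\varepsilon)^2$, and note that $c>1-2\varepsilon=N/(N+1)$. If distributions $\mu,\nu$ satisfy $\mu\ge c\lambda_A$ and $\nu\ge c\eta_B$ state by state, then $\nu-c\eta_B$ is a nonnegative measure of mass $1-c$. So for every $T\in\mathcal{T}$, Lemma \ref{lem:main}(b) gives
\[
\mu(T)-\nu(T)\ \ge\ c\,\bigl(\lambda_A(T)-\eta_B(T)\bigr)-(1-c)\ \ge\ \frac cN-(1-c)\ >\ 0 .
\]
For the three pairs in \eqref{eq:pairs}, in order, we may take $(\mu,\nu)$ to be $(P^L,P^H)$, $(Q^L,R^L)$, and $(R^H,Q^H)$. Thus $P^L\prec^*_{cw}P^H$, $Q^L\prec^*_{cw}R^L$, and $R^H\prec^*_{cw}Q^H$. By \eqref{eq:between}, the last two relations yield $Q^L\prec^*_{cw}P^L$ and $P^H\prec^*_{cw}Q^H$. This proves \eqref{eq:polarize}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
(a) By symmetry between the coordinates, let $T=\{\theta:\theta_1\le t\}$. Write $a=a_T(A)$ and $b=b_T(B)$, so that $a_1\le t<b_1$. Suppose that $a_2>b_2$. Then $z=(t,b_2)$ satisfies $z\ll\hi$. Every state of $A\cap T$ has second coordinate at least $a_2>b_2$, so $A$ misses $\SW(z)$. Every state of $B\setminus T$ has second coordinate at most $b_2$, so $B$ misses $\NE(z)$. Thus $(A,B)$ is blocked, a contradiction. Hence $a\le b$.

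(b) By definition,
\[
\lambda_A(T)-\eta_B(T)=\frac1N\sum_{T'\in\mathcal{T}}\Bigl(\mathbf{1}\{a_{T'}(A)\in T\}-\mathbf{1}\{b_{T'}(B)\in T\}\Bigr).
\]
Every summand is nonnegative by (a), since any state below a state of $T$ is in $T$. The summand with $T'=T$ equals $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Acemoglu et~al.(2016)]{acemoglu2016}
Acemoglu, D., V.~Chernozhukov, and M.~Yildiz (2016). ``Fragility of asymptotic agreement under Bayesian learning.'' \emph{Theoretical Economics} 11(1), 187--225.

\bibitem[Andreoni and Mylovanov(2012)]{andreoni2012}
Andreoni, J. and T.~Mylovanov (2012). ``Diverging opinions.'' \emph{American Economic Journal: Microeconomics} 4(1), 209--232.

\bibitem[Baliga et~al.(2013)]{baliga2013}
Baliga, S., E.~Hanany, and P.~Klibanoff (2013). ``Polarization and ambiguity.'' \emph{American Economic Review} 103(7), 3071--3083.

\bibitem[Beno\^{\i}t and Dubra(2019)]{benoit2019}
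Beno\^{\i}t, J.-P. and J.~Dubra (2019). ``Apparent bias: What does attitude polarization show?'' \emph{International Economic Review} 60(4), 1675--1703.

\bibitem[Danenberg(2025)]{danenberg2025}
Danenberg, T. (2025). ``Bayesian polarization.'' arXiv:2509.02513.

\bibitem[Dixit and Weibull(2007)]{dixit2007}
Dixit, A.~K. and J.~W. Weibull (2007). ``Political polarization.'' \emph{Proceedings of the National Academy of Sciences} 104(18), 7351--7356.

\bibitem[Doob(1949)]{doob1949}
Doob, J.~L. (1949). ``Application of the theory of martingales.'' In \emph{Le calcul des probabilit\'es et ses applications}, 23--27. Paris: CNRS.

\bibitem[Jern et~al.(2014)]{jern2014}
Jern, A., K.~K. Chang, and C.~Kemp (2014). ``Belief polarization is not always irrational.'' \emph{Psychological Review} 121(2), 206--224.

\bibitem[Kamae et~al.(1977)]{kamae1977}
Kamae, T., U.~Krengel, and G.~L. O'Brien (1977). ``Stochastic inequalities on partially ordered spaces.'' \emph{Annals of Probability} 5(6), 899--912.

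\bibitem[Strassen(1965)]{strassen1965}
Strassen, V. (1965). ``The existence of probability measures with given marginals.'' \emph{Annals of Mathematical Statistics} 36(2), 423--439.

\end{thebibliography}

\end{document}
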